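\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\half}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sphere}{\widehat{\mathbb{C}}}
\newcommand{\HER}{\mathcal{H}^{ER}}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\hm}{hm}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Loewner Equation in Chordal Standard Domains]{A Short Proof of the Loewner Equation in Chordal Standard Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a simple curve grow in a half-plane with finitely many horizontal slits. The associated conformal maps satisfy a Loewner equation whose vector field is the complex Poisson kernel for excursion reflected Brownian motion. We give a short proof of this theorem of Drenning and of Chen, Fukushima and Rohde. It rests on one inequality with an absolute constant: a function whose imaginary part is constant on each slit is small as soon as its singular part is small. Both one-sided time derivatives are obtained at once, and we never need to estimate how the slits or the kernel move.
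\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and Results}

Schramm's definition of SLE \cite{Schramm} is built on the chordal Loewner equation. If a simple curve $\gamma$ grows from the real line into the upper half-plane $\half$, then the normalized conformal maps $g_t:\half\setminus\gamma(0,t]\to\half$ satisfy
\begin{equation}\label{LE}
\dot g_t(z)=\frac{\dot a(t)}{g_t(z)-U_t},\qquad g_0(z)=z,
\end{equation}
where $a(t)$ is the half-plane capacity and $U_t$ is the image of the tip. In the multiply connected theory the role of $\half$ is played by the \emph{chordal standard domains}, that is, the complements in $\half$ of finitely many disjoint compact horizontal segments. The new difficulty is that the target domain, and with it the vector field, changes as the curve grows.

Equations of this kind go back to Komatu \cite{Komatu}, and the chordal version to Bauer and Friedrich \cite{BF}. As noted in \cite{CFR}, their arguments give the left derivative in time. Lawler \cite{Lawler06} proposed to express the equation through \emph{excursion reflected Brownian motion} (ERBM), and Drenning \cite{Drenning} proved it in that form. He computes the right derivative and then shows that it is continuous, using a series of Poisson kernel estimates that are uniform in the domain. Chen, Fukushima and Rohde \cite{CFR} start from the left derivative, and prove that the slits move continuously and that the kernel is a Lipschitz function of the slits. B\"ohm and Lauf \cite{BL} gave a function-theoretic proof in the radial setting; see also \cite{Bohm}. They use an integral representation and Carath\'eodory convergence of multiply connected domains, and treat the two one-sided derivatives separately. Murayama \cite{Murayama} combined Drenning's estimate with Carath\'eodory convergence to handle more general hulls. Each of these proofs of two-sided differentiability has to compare the kernels of different domains. The purpose of this paper is to remove that step.

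Let $D$ be a chordal standard domain, and let $\gamma:[0,\infty)\to\C$ be a simple curve with $\gamma(0)\in\R$ and $\gamma(0,\infty)\subset D$. Put $D_t=D\setminus\gamma(0,t]$. For a chordal standard domain $\Omega$ and $x\in\R$, let $H^{ER}_\Omega(\cdot,x)$ be the Poisson kernel for ERBM. The \emph{complex Poisson kernel} $\HER_\Omega(\cdot,x)$ is the holomorphic function on $\Omega$ that has imaginary part $\pi H^{ER}_\Omega(\cdot,x)$ and vanishes at $\infty$. We will show that it exists and maps $\Omega$ conformally onto a chordal standard domain. The following is the main theorem of \cite{Drenning}.

\begin{theorem}\label{Main}
For every $t\ge0$, exactly one conformal map $h_t$ of $D_t$ onto a chordal standard domain $\Omega_t$ satisfies $h_t(z)-z\to0$ as $z\to\infty$. Define the excursion reflected half-plane capacity $b(t)$ by $h_t(z)=z+b(t)/z+\cdots$. Then the following hold.
\begin{enumerate}
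\item The function $b$ is continuous and strictly increasing.
\item The limit $\tilde U_t=\lim_{z\to\gamma(t)}h_t(z)$ exists, is real, and is continuous in $t$. For $t>0$ it equals $\lim_{s\uparrow t}h_s(\gamma(t))$.
\item At every $t$ where $b$ is differentiable, and for every $z\in D_t$,
\begin{equation}\label{KL}
\dot h_t(z)=-\dot b(t)\,\HER_{\Omega_t}\bigl(h_t(z),\tilde U_t\bigr),\qquad h_0(z)=z.
\end{equation}
If $b$ is $C^1$, then so is $t\mapsto h_t(z)$.
\end{enumerate}
\end{theorem}

The idea is to look at $h_t-h_s$ in the coordinate $g_s$. By \eqref{LE}, on a small annulus around $U_s$ this difference is the sum of three terms: an unknown function holomorphic in the whole disk, a simple pole at $U_s$, and a negligible error. A multiple of the kernel at the single time $s$ cancels the pole. Our main tool, Lemma \ref{Key}, says that what remains is then negligible everywhere outside the disk, whatever the unknown holomorphic term may be. The sign of $t-s$ plays no role.

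Several ingredients have precedents. The factorization of $h_t$ through $g_t$, and the inversion relating slit maps to the kernel, are used in \cite{Drenning}. The link between ERBM and imaginary parts of holomorphic functions is due to Lawler \cite{Lawler06}. Lemma \ref{Max} adapts the classical uniqueness proof for parallel slit maps \cite[Theorem IX.23]{Tsuji}. The two-circle argument in Lemma \ref{Key} is in the spirit of the alternating method and of Sario's bounds for principal functions \cite[Chapter III]{AS}. Deforming a domain by $z\mapsto z+\delta/(z-x)$ outside a small circle is the idea of Schiffer's interior variation \cite{Schiffer}. Our contribution is the inequality of Lemma \ref{Key} and its use to derive \eqref{KL}.

\subsection{Outline of the Paper}

Section \ref{sectBG} recalls the definition of ERBM and the textbook results that we quote. These are the parallel slit theorem, a corollary of the area theorem, and the simply connected equation \eqref{LE}. The first and third are also inputs to \cite{Drenning}, and none of the three concerns the variation of a multiply connected domain. Section \ref{sectLevel} proves the main inequality and the uniqueness of the slit maps. Section \ref{sectPK} constructs the complex Poisson kernel, and contains the only probabilistic argument in the paper. Theorem \ref{Main} is proved in Section \ref{sectLE}.

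\section{Background}\label{sectBG}

\subsection{Notation}

Let $\mathcal Y$ be the class of domains $W=\half\setminus(A_1\cup\dots\cup A_n)$, where $n\geq0$ and the $A_j$ are disjoint compact Jordan arcs in $\half$. The \emph{double} $\widehat W$ is the Riemann sphere $\sphere$ with the arcs $A_j$ and their mirror images in $\R$ removed. We call these $2n$ arcs the \emph{holes} of $\widehat W$. A function is called holomorphic on a set if it is holomorphic on a neighborhood of that set. In a Laurent expansion at $\infty$, dots stand for terms of order $z^{-2}$.

\subsection{Conformal Maps}

We use the standard fact that a conformal map between finitely connected domains matches their boundary components one to one. We also need two classical theorems.

\begin{theorem}[{\cite[Theorem IX.22]{Tsuji}}]\label{Slit}
If $W\in\mathcal Y$, there is a conformal map $\varphi$ of $\widehat W$ onto the complement in $\sphere$ of finitely many disjoint horizontal segments, with $\varphi(z)-z\to0$ as $z\to\infty$.
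\end{theorem}

\begin{theorem}[{\cite[p.~19]{Pommerenke}}]\label{Area}
If $\varphi$ is univalent on $\{|z|>R\}$ and $\varphi(z)-z\to0$ as $z\to\infty$, then the image of $\varphi$ contains $\{|w|>2R\}$.
\end{theorem}

\subsection{The Loewner Equation in the Half-Plane}

Let $g_t$ be the conformal map of $\half\setminus\gamma(0,t]$ onto $\half$ with $g_t(z)-z\to0$ at $\infty$. It has a Laurent expansion $g_t(z)=z+a(t)/z+\cdots$ with real coefficients.

\begin{theorem}[{\cite[Section 4.1]{LawlerBook}; see also \cite{dMG}}]\label{Classical}
The function $a$ is continuous and strictly increasing, with $a(0)=0$. The limit $U_t=\lim_{z\to\gamma(t)}g_t(z)$ exists, is real, and is continuous in $t$. For $t>0$ it equals $\lim_{s\uparrow t}g_s(\gamma(t))$. If $\gamma$ is parametrized so that $a(t)=t$, then $\dot g_t(z)=1/(g_t(z)-U_t)$ for $z\in\half\setminus\gamma(0,t]$.
\end{theorem}

\subsection{Excursion Reflected Brownian Motion}\label{sectERBM}

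Let $\Omega$ be a chordal standard domain with slits $A_1,\dots,A_n$. ERBM is a process on $\Omega$ with one extra state for each slit, stopped on reaching $\R$. Its existence, which the statement of Theorem \ref{Main} presupposes, is shown in \cite{FT,Drenning}. We use only the following parts of its definition \cite[Definition 3.1]{Drenning}.
\begin{enumerate}
\item It is a strong Markov process.
\item From a point of $\Omega$ it moves as Brownian motion until it reaches $\partial\Omega$.
\item Let $\eta_j\subset\Omega$ be disjoint smooth Jordan curves, with $\eta_j$ surrounding $A_j$ and no other slit. Started from $A_j$, the process hits $\eta_j$ with law $\mu_j$, the normalized excursion measure from $A_j$ in the ring between $A_j$ and $\eta_j$.
\end{enumerate}
Excursion measure is conformally invariant. Thus, when the ring is mapped onto a round annulus, $\mu_j$ becomes the uniform distribution on a boundary circle.

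Let $\hm^{ER}_\Omega(z,\cdot)$ be the law of the point where ERBM from $z$ reaches $\R$. The Poisson kernel is its density
\[
H^{ER}_\Omega(z,x)=\lim_{\epsilon\downarrow0}\frac{1}{2\epsilon}\hm^{ER}_\Omega\bigl(z,(x-\epsilon,x+\epsilon)\bigr).
\]
We write $\hm_\Omega$ and $H_\Omega$ for the corresponding objects for Brownian motion $B$. In particular $\pi H_\half(z,x)=\imag[-1/(z-x)]$. If $\tau$ is the exit time of $B$ from $\Omega$, the strong Markov property gives
\begin{equation}\label{BMPK}
H_\Omega(z,x)=H_\half(z,x)-\mathbf E^z\bigl[H_\half(B_\tau,x);\,B_\tau\notin\R\bigr].
\end{equation}

\section{Level Functions}\label{sectLevel}

\subsection{Definition and Main Inequality}

Throughout this section $W\in\mathcal Y$.

\begin{definition}
A function $f$, holomorphic in $\widehat W$ near the holes, is \emph{level} if, for each hole $A$, the function $f$ is bounded near $A$ and $\imag f(z)$ has a limit as $\dist(z,A)\to0$.
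\end{definition}

Level functions form a real vector space that contains the complex constants. They remain level after a conformal change of variable taking holes to holes.

\begin{lemma}\label{Max}
Suppose that $\{|z-x|\le\rho\}\subset\widehat W$, and let $X=\widehat W\cap\{|z-x|\ge\rho\}$, including $\infty$. If $f$ is level and holomorphic on $X$, then
\[
\sup_X|f|=\max_{|z-x|=\rho}|f|.
\]
In particular, a level function holomorphic on all of $\widehat W$ is constant.
\end{lemma}

\begin{proof}
Let $M$ be the right side and $V$ the interior of $X$. We may assume that $f$ is not constant, so that $f(V)$ is open and bounded. Every boundary point of $f(V)$ is a limit of values of $f$ along a sequence tending to $\partial V$. Hence it lies in the disk $\{|w|\le M\}$ or on one of finitely many horizontal lines, one for each hole.

If $f(V)$ had a point outside the disk, then, being open, it would have such a point off the lines. One of the two horizontal rays from that point misses the disk and the lines. This ray never meets $\partial f(V)$, so it lies in $f(V)$, which contradicts boundedness.

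If $f$ is holomorphic on $\widehat W$, it follows that $|f|$ attains its maximum at a point of $\widehat W$, so $f$ is constant.
\end{proof}

The next lemma is the heart of the paper. Note that no bound on $q$ is assumed, and that the constant does not depend on $W$.

\begin{lemma}\label{Key}
Suppose that $\{|z-x|\le2\rho\}\subset\widehat W$. Let $f$ be level and holomorphic on $X=\widehat W\cap\{|z-x|\ge\rho\}$, with $f(\infty)=0$. If there is a function $q$, holomorphic on $\{|z-x|\le2\rho\}$, such that
\[
|f-q|\le\epsilon\quad\text{on }\{\rho\le|z-x|\le2\rho\},
\]
then $|f|\le6\epsilon$ on $X$.
\end{lemma}

\begin{proof}
Put $c=q(x)$ and $S=\max_{|z-x|=2\rho}|q-c|$. By the Schwarz lemma, $|q-c|\le S/2$ on the circle $|z-x|=\rho$. Lemma \ref{Max}, applied to $f-c$, therefore gives
\[
|f-c|\le S/2+\epsilon\quad\text{on }X.
\]
On the circle $|z-x|=2\rho$ this yields $S\le S/2+2\epsilon$. Hence $S\le4\epsilon$, and $|f-c|\le3\epsilon$ on $X$. Evaluating at $\infty$ gives $|c|\le3\epsilon$.
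\end{proof}

\subsection{Conformal Mapping onto Chordal Standard Domains}

\begin{proposition}\label{Phi}
There is a unique conformal map $\varphi_W$ of $W$ onto a chordal standard domain with $\varphi_W(z)-z\to0$ as $z\to\infty$. It extends to a level conformal map of $\widehat W$ onto the double of that domain. The extension commutes with conjugation, and $\varphi_W'>0$ on $\R$.
\end{proposition}

\begin{proof}
The map $\varphi$ of Theorem \ref{Slit} is level. Suppose that $\psi$ is level and holomorphic on $\widehat W\setminus\{\infty\}$, with $\psi(z)-z\to0$ at $\infty$. Then $\psi=\varphi$, by Lemma \ref{Max} applied to $\psi-\varphi$.

Taking $\psi(z)=\overline{\varphi(\bar z)}$ shows that $\varphi$ commutes with conjugation. Since $\varphi$ is injective, $\varphi(z)$ is real only for real $z$. Also, $\varphi$ maps the circle $\R\cup\{\infty\}$ injectively into itself, and hence onto itself. By the normalization, $\varphi'>0$ on $\R$ and $\varphi(W)=\varphi(\widehat W)\cap\half$, which is a chordal standard domain.

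Any other conformal map $\psi$ of $W$ onto a chordal standard domain with the same normalization matches the two boundary components containing $\infty$. By Schwarz reflection it extends to a level conformal map of $\widehat W$, so $\psi=\varphi$.
\end{proof}

\section{The Complex Poisson Kernel for ERBM}\label{sectPK}

Fix a chordal standard domain $\Omega$ with slits $A_1,\dots,A_n$, and let $x\in\R$. The map $m(z)=-1/(z-x)$ takes $\Omega$ to a domain in $\mathcal Y$. Define
\[
\mathcal H(z,x)=\varphi_{m(\Omega)}(m(z))-\varphi_{m(\Omega)}(0),\qquad z\in\widehat\Omega.
\]
By Proposition \ref{Phi}, $\mathcal H(\cdot,x)$ maps $\Omega$ conformally onto a chordal standard domain. It is level, commutes with conjugation and vanishes at $\infty$, and
\begin{equation}\label{Pole}
\mathcal H(z,x)+\frac1{z-x}\quad\text{is holomorphic on }\widehat\Omega.
\end{equation}
We find its expansion at $\infty$ and then check that it is the complex Poisson kernel.

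\begin{lemma}\label{Res}
At infinity, $\mathcal H(z,x)=-1/z+\cdots$.
\end{lemma}

\begin{proof}
Write $\mathcal H(z,x)=c/z+\cdots$, where $c$ is real by symmetry. Enclose each hole $A$ in a thin rectangle $Q_A$ with horizontal and vertical sides, and let $y_A$ be the limit of $\imag\mathcal H$ at $A$. By \eqref{Pole} and the residue theorem,
\[
2\pi i\,(c+1)=\sum_A\oint_{\partial Q_A}\bigl(\mathcal H(z,x)-iy_A\bigr)\,dz.
\]
Let the rectangles shrink to the holes. The integrals over the vertical sides tend to $0$ because $\mathcal H$ is bounded there. The imaginary parts of the integrals over the horizontal sides tend to $0$ by the choice of $y_A$. Hence $c=-1$.
\end{proof}

\begin{proposition}\label{Ident}
We have $\imag\mathcal H(z,x)=\pi H^{ER}_\Omega(z,x)$ for $z\in\Omega$. Thus $\HER_\Omega=\mathcal H$.
\end{proposition}

\begin{proof}
Take $\eta_j$ and $\mu_j$ as in Section \ref{sectERBM}, and let $\omega_j(z)=\hm_\Omega(z,A_j)$. For a function $u$ on $\Omega$ that is bounded and measurable on $\eta=\bigcup_j\eta_j$, put
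\[
Pu(z)=\sum_j\omega_j(z)\int u\,d\mu_j.
\]
On the compact set $\eta$ we have $\sum_j\omega_j\le\theta$ for some $\theta<1$. Hence $|P^ku|\le\theta^{k-1}\sup_\eta|u|$ for $k\geq1$, and an equation $u=u_0+Pu$ forces $u=\sum_{k\ge0}P^ku_0$.

For a Borel set $E\subset\R$, the three defining properties of ERBM show that $u=\hm^{ER}_\Omega(\cdot,E)$ satisfies this equation with $u_0=\hm_\Omega(\cdot,E)$. Summing the series and using Tonelli's theorem, we see that $\hm_\Omega^{ER}(z,\cdot)$ has the density
\begin{equation}\label{Series}
H^{ER}_\Omega(\cdot,x)=\sum_{k\ge0}P^kH_\Omega(\cdot,x).
\end{equation}
This identity holds at every $x$, because the sum is continuous in $x$. Indeed, each term is continuous, and $H_\Omega\le H_\half$ is bounded on $\eta\times\R$.

Now let $v=\pi^{-1}\imag\mathcal H(\cdot,x)$, and let $v_j$ be its limit at $A_j$. Map the ring between $A_j$ and $\eta_j$ onto a round annulus. The mean of a holomorphic function over concentric circles does not depend on the radius, so $\int v\,d\mu_j=v_j$. By \eqref{Pole}, $v-H_\half(\cdot,x)$ is bounded and harmonic on $\Omega$. Its boundary values are $0$ on $\R$ and $v_j-H_\half(\cdot,x)$ on $A_j$. Writing it as the expectation of these values at $B_\tau$ and using \eqref{BMPK}, we obtain
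\[
v=H_\Omega(\cdot,x)+\sum_j\omega_jv_j=H_\Omega(\cdot,x)+Pv.
\]
So $v$ is also given by the series \eqref{Series}.
\end{proof}

\section{The Loewner Equation in Chordal Standard Domains}\label{sectLE}

\subsection{The Variation of the Slit Map}

The domain $W_t=g_t(D_t)$ belongs to $\mathcal Y$; write $\varphi_t=\varphi_{W_t}$. Since $g_t(z)-z\to0$ at $\infty$, Proposition \ref{Phi} shows that the map $h_t$ of Theorem \ref{Main} exists, is unique, and is given by
\[
h_t=\varphi_t\circ g_t.
\]
In particular $h_0$ is the identity, $b(t)$ is well defined and real, and the limit $\tilde U_t$ exists and equals $\varphi_t(U_t)\in\R$. Put $\lambda_t=\varphi_t'(U_t)>0$.

For now, parametrize $\gamma$ so that $a(t)=t$, and fix a time $T>0$. Let $K$ be the union of the slits of $D$. As the flow of a differential equation, $g_t(z)$ is jointly continuous on $[0,T]\times K$. So for every small enough $\rho>0$ there is an $R$ such that, for all $t\le T$,
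\[
\imag g_t>4\rho\ \text{ on }K,\qquad |g_t|\le R\ \text{ on }K,\qquad |U_t|+4\rho\le R.
\]
Fix such $\rho$ and $R$. For $s,t\in[0,T]$, the disk $|z-U_s|\le4\rho$ lies in $\widehat W_t$. On it $|\varphi_t|\le2R$, by Theorem \ref{Area} and the injectivity of $\varphi_t$. By Cauchy's estimates,
\begin{equation}\label{Bounds}
\varphi_t'\text{ and }\varphi_t''\text{ are bounded on }\{|z-U_s|\le3\rho\},\text{ uniformly in }s,t\in[0,T].
\end{equation}

From here on $\delta=t-s$ is small and may have either sign. The symbols $O$ and $o$ refer to $\delta\to0$, and are uniform in $s,t\in[0,T]$ and in $z$.

\begin{lemma}\label{Flow}
There is a univalent function $k$ on $\{|z-U_s|>\rho/2\}$ that commutes with conjugation, equals $g_t\circ g_s^{-1}$ on the upper half of this set, and satisfies
\[
k(z)=z+\frac{\delta}{z-U_s}+o(\delta).
\]
\end{lemma}

\begin{proof}
Solve $\dot w(r)=1/(w(r)-U_r)$ with $w(s)=z$, for $r$ between $s$ and $t$. For small $\delta$ we have $|U_r-U_s|\le\rho/8$, so $|\dot w|\le4/\rho$ as long as $|w-z|\le\rho/8$. Thus the solution exists up to time $t$, and $w(r)=z+O(\delta)$. By the uniform continuity of $U$, we get $\dot w(r)=1/(z-U_s)+o(1)$. Hence $k(z)=w(t)$ has the stated expansion.

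The function $k$ is holomorphic. By uniqueness of solutions it is injective, commutes with conjugation, and sends points of $\half$ into $\half$. For large $z\in\half$, Theorem \ref{Classical} gives $w(r)=g_r(g_s^{-1}(z))$, so $g_t^{-1}(k(z))=g_s^{-1}(z)$. The identity theorem extends this to all $z\in\half$ with $|z-U_s|>\rho/2$.
\end{proof}

The map $k$ takes the holes of $\widehat W_s$ onto those of $\widehat W_t$. We may therefore define, on $X=\widehat W_s\cap\{|z-U_s|\ge\rho\}$, the two level functions
\[
F=\varphi_t\circ k-\varphi_s,\qquad \Psi=\lambda_s\,\HER_{\Omega_s}\bigl(\varphi_s(\cdot),\tilde U_s\bigr).
\]
On $X\cap\half$ we have $F=(h_t-h_s)\circ g_s^{-1}$. This and Lemma \ref{Res} give the expansions
\begin{equation}\label{Infinity}
F(z)=\frac{b(t)-b(s)}{z}+\cdots,\qquad \Psi(z)=-\frac{\lambda_s}{z}+\cdots.
\end{equation}
In particular both functions are holomorphic on $X$ and vanish at $\infty$. By \eqref{Pole} and the choice of the factor $\lambda_s$, the function $\Psi(z)+1/(z-U_s)$ is holomorphic on all of $\widehat W_s$. Taking it as $q$ in Lemma \ref{Key} shows that $|\Psi|\le6/\rho$ on $X$.

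\begin{proposition}\label{Variation}
We have
\begin{alignat}{2}
\varphi_t-\varphi_s=O(\delta),\quad \varphi_t'-\varphi_s'&=O(\delta)&\qquad&\text{on }\{|z-U_s|\le\rho\},\label{Lip}\\
F+\delta\lambda_s\Psi&=o(\delta)&&\text{on }X.\label{Var}
\end{alignat}
\end{proposition}

\begin{proof}
Write $x=U_s$. On the annulus $\rho\le|z-x|\le2\rho$, Lemma \ref{Flow}, Taylor's formula and \eqref{Bounds} give
\begin{equation}\label{Taylor}
F(z)=\varphi_t(z)-\varphi_s(z)+\delta\,\frac{\varphi_t'(z)}{z-x}+o(\delta).
\end{equation}
Since $\varphi_t'(x)$ is real, $f=F+\delta\varphi_t'(x)\Psi$ is level, and $f(\infty)=0$. By \eqref{Taylor}, $f=q+o(\delta)$ on the annulus, where
\[
q(z)=\varphi_t(z)-\varphi_s(z)+\delta\,\frac{\varphi_t'(z)-\varphi_t'(x)}{z-x}+\delta\varphi_t'(x)\Bigl(\Psi(z)+\frac1{z-x}\Bigr).
\]
This function is holomorphic on the disk $|z-x|\le2\rho$. So Lemma \ref{Key} gives
\begin{equation}\label{Almost}
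F+\delta\varphi_t'(x)\Psi=o(\delta)\quad\text{on }X.
\end{equation}
In particular $F=O(\delta)$. Returning to \eqref{Taylor}, we find that $\varphi_t-\varphi_s=O(\delta)$ on the circle $|z-x|=2\rho$, and Cauchy's formula gives \eqref{Lip}. Finally, \eqref{Lip} lets us replace $\varphi_t'(x)$ by $\varphi_s'(x)=\lambda_s$ in \eqref{Almost}, which proves \eqref{Var}.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{Main}]
The existence and uniqueness of $h_t$ were shown above. We continue to assume that $a(t)=t$.

By \eqref{Bounds}, \eqref{Lip} and the continuity of $U$, both $\tilde U_t=\varphi_t(U_t)$ and $\lambda_t=\varphi_t'(U_t)$ are continuous in $t$. As $t\uparrow s$ we have $g_t(\gamma(s))\to U_s$, so \eqref{Lip} also gives $h_t(\gamma(s))=\varphi_t(g_t(\gamma(s)))\to\tilde U_s$. This proves (2).

Integrating \eqref{Var} over the circle $|z|=2R$ and using \eqref{Infinity}, we obtain
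\begin{equation}\label{Cap}
b(t)-b(s)=\delta\lambda_s^2+o(\delta).
\end{equation}
Since $\lambda_s>0$, this proves (1).

Now let $z\in D_T$, and take $\rho$ so small that also $\imag g_s(z)\ge\rho$ for all $s\le T$. Put $\Phi_s=\HER_{\Omega_s}(h_s(z),\tilde U_s)$. Evaluating \eqref{Var} at $g_s(z)$ gives
\begin{equation}\label{Increment}
h_t(z)-h_s(z)=-\delta\lambda_s^2\,\Phi_s+o(\delta).
\end{equation}
Adding this to the same formula with $s$ and $t$ exchanged shows that $\lambda_s^2\Phi_s$ is continuous in $s$, and hence so is $\Phi_s$. Dividing \eqref{Increment} by \eqref{Cap}, we get
\begin{equation}\label{Quotient}
\lim_{t\to s}\frac{h_t(z)-h_s(z)}{b(t)-b(s)}=-\HER_{\Omega_s}\bigl(h_s(z),\tilde U_s\bigr).
\end{equation}
This holds for every $s$ and every $z\in D_s$, because such a $z$ lies in $D_T$ for some $T>s$.

Statements (1) and (2), the limit \eqref{Quotient}, and the continuity of $\Phi_s$ are unaffected by an increasing homeomorphic change of time. They therefore hold in the original parametrization of $\gamma$, and (3) follows.
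\end{proof}

The proof also recovers the comparison of capacities with which \cite{Drenning} ends. In any parametrization, \eqref{Cap} says that $(b(t)-b(s))/(a(t)-a(s))\to\varphi_s'(U_s)^2$ as $t\to s$. Hence $a$ and $b$ are differentiable at the same times, and at those times $\dot b(s)=\varphi_s'(U_s)^2\,\dot a(s)$.

\end{document}
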